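\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Cmax}{\mathrm{C}^*_{\max}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
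\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Residually finite-dimensional tensor algebras]{Residually finite-dimensional tensor algebras and their maximal $\rC^*$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the tensor algebra of a $\rC^*$-correspondence is residually finite-dimensional. It is not enough for the coefficient algebra to have this property, which settles a question of Clou\^atre and Ramsey. When the left action is injective and by compact operators, we show that the maximal $\rC^*$-cover of the tensor algebra is residually finite-dimensional if and only if there is an equivariant weak expectation. For free actions of finitely generated exact groups on compact spaces, this condition is amenability of the action.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

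An operator algebra is \emph{residually finite-dimensional} (RFD) if its completely contractive representations on finite-dimensional Hilbert spaces determine all of its matrix norms. For a $\rC^*$-algebra, this forces every representation to be a limit of finite-dimensional ones \cite{EL}. For a non-selfadjoint algebra there are two separate problems. One is to decide whether the algebra is RFD. The other is to decide whether its maximal $\rC^*$-cover is RFD, which amounts to approximating every representation in the $*$-strong topology \cite[Theorem 3.3]{CD}. In this paper we treat both problems for the tensor algebra $\T^+_X$ of a $\rC^*$-correspondence $X$ over a $\rC^*$-algebra $\fA$.

Our starting point is a theorem of Clou\^atre and Ramsey \cite[Theorem 1.2]{CR}, according to which $\T^+_X$ is RFD if $\fA$ is finite-dimensional or if $X$ comes from a countable directed graph. They asked whether it is enough for $\fA$ to be RFD, and proved this when $X=\fA$ \cite[Theorem 4.8]{CR}. In related work, Katsoulis showed that finite-dimensional nest representations separate the points of the tensor algebra of a topological graph \cite{Kat}, and the order structure of the RFD $\rC^*$-covers of certain tensor algebras was examined in \cite{HRT}. Our first goal is to replace the sufficient conditions of \cite{CR} by one that is necessary and sufficient for every correspondence.

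Our second goal concerns the maximal $\rC^*$-cover. This cover is RFD for finite-dimensional operator algebras and for the noncommutative disc algebras \cite[Section 5]{CR}. Clou\^atre and Dor-On obtained many more examples from semigroup coactions \cite{CD}; see also \cite{Tho}. On the other hand, Hartz characterized RFD operator algebras through their matrix states, and constructed one whose maximal $\rC^*$-cover is not RFD \cite{Har}. We identify the exact obstruction for the tensor algebras of regular correspondences. It turns out to combine Lance's weak expectation property with a form of amenability.

Here is an outline of the paper, along with the main statements.

Section \ref{S:prelim} sets up our notation, part of which is needed now. Let $z\in\fA^{**}$ be the central projection that supports the finite-dimensional representations of $\fA$, so that $\fM=z\fA^{**}$ is a product of matrix algebras. For $x,y\in X$, let $\phi_{y,x}:\fA^{**}\to\fA^{**}$ be the weak-$*$ continuous extension of $a\mapsto\langle y,a\cdot x\rangle$, and define $\Phi_{y,x}:\fM\to\fM$ by $\Phi_{y,x}(m)=z\phi_{y,x}(m)$. A \emph{word} is a non-empty finite sequence $w=(x_1,\ldots,x_n)$ in $X$. To it we associate the positive elements
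\begin{equation}\label{Eq:pq}
p(w)=\phi_{x_1,x_1}\circ\cdots\circ\phi_{x_n,x_n}(1)\in\fA,\qquad
q(w)=\Phi_{x_1,x_1}\circ\cdots\circ\Phi_{x_n,x_n}(z)\in\fM.
\end{equation}

Section \ref{S:approx} contains our main tool (Theorem \ref{T:approx}). It reduces the finite-dimensional approximation of a representation of $\T^+_X$ to the solution of a linear equation, in which the unknown is a completely positive map on $\fM$.

In Section \ref{S:tensor} we apply this tool to Fock representations and obtain the following (Theorem \ref{T:tensor}).

\begin{theorem}\label{T:mainA}
Let $X$ be a $\rC^*$-correspondence over a $\rC^*$-algebra $\fA$. Then $\T^+_X$ is RFD if and only if
\[
\Big\|a+\sum_{j=1}^r p(w_j)\Big\|=\Big\|za+\sum_{j=1}^r q(w_j)\Big\|
\]
for every positive $a\in\fA$ and all words $w_1,\ldots,w_r$.
\end{theorem}

It follows that the question from \cite{CR} has a positive answer for finitely generated correspondences and for topological graphs (Corollary \ref{C:fibres}). In general the answer is negative, even for commutative $\fA$, and no bound on the length of the words can be imposed (Example \ref{E:length}).

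Section \ref{S:max} deals with the maximal $\rC^*$-cover. Recall that $X$ is \emph{regular} if the left action of $\fA$ is injective and by compact operators. The central result of that section is the following (Theorem \ref{T:max}).

\begin{theorem}\label{T:mainB}
Let $X$ be a regular $\rC^*$-correspondence over $\fA$. Then $\Cmax(\T^+_X)$ is RFD if and only if there is a unital completely positive map $E:\fM\to\fA^{**}$ such that
\[
E(za)=a\quad\text{and}\quad E\circ\Phi_{y,x}=\phi_{y,x}\circ E
\]
for all $a\in\fA$ and $x,y\in X$. The condition is sufficient for arbitrary $X$.
\end{theorem}

We also obtain a necessary and sufficient condition when the left action is by compact operators but is not injective. For the remaining correspondences, our conditions for $\Cmax(\T^+_X)$ to be RFD are only proved to be sufficient. Nonetheless, we find the exact class of coefficient algebras to which \cite[Theorem 1.2]{CR} extends, and the conclusion then holds for the maximal $\rC^*$-cover as well (Corollary \ref{C:coeff}). Finally, we specialize to the tensor algebras of multivariable dynamical systems from \cite{DK} (Corollary \ref{C:fibres} and Theorem \ref{T:dyn}).

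\begin{theorem}\label{T:mainC}
Let $X$ be the correspondence associated with finitely many homeomorphisms of a compact Hausdorff space, and let $G$ be the group that they generate. Then $\T^+_X$ is RFD. If $G$ is exact and acts freely, then $\Cmax(\T^+_X)$ is RFD if and only if the action is amenable.
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Tensor algebras and covariant pairs}
Representations of $\rC^*$-algebras are non-degenerate $*$-representations, and ``ucp'' stands for unital completely positive. We use freely the theorems of Stinespring and Arveson, and the basic properties of multiplicative domains \cite{BO},\cite{Pau}.

Fix a non-zero $\rC^*$-algebra $\fA$. Let $Z$ be a right Hilbert $\fA$-module, with adjointable operators $\L(Z)$ and compact operators $\K(Z)$. We write $\theta_{\xi,\eta}$ for the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$. If $\rho:\fA\to B(\fH)$ is a representation, then each $\xi\in Z$ defines an operator
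\[
L_\xi:\fH\to Z\otimes_\rho\fH,\qquad L_\xi h=\xi\otimes h,
\]
and we have $L_\eta^*L_\xi=\rho(\langle\eta,\xi\rangle)$ and $L_\xi L_\eta^*=\theta_{\xi,\eta}\otimes I$. The same symbol $L_\xi$ is used for every $\rho$.

Throughout, $X$ is a $\rC^*$-correspondence over $\fA$. As in \cite{CR}, the left action is assumed to be non-degenerate. It induces a representation $\rho^X$ of $\fA$ on $X\otimes_\rho\fH$. The \emph{tensor algebra} $\T^+_X$ is the closed algebra of operators on $\F_X=\fA\oplus\bigoplus_{n\geq1}X^{\otimes n}$ generated by the left action of $\fA$ and the creation operators $t(x)$ for $x\in X$. We regard $\fA$ as a subalgebra of $\T^+_X$. In $\L(\F_X)$ we have $t(y)^*at(x)=\langle y,a\cdot x\rangle$.

The \emph{maximal $\rC^*$-cover} $\Cmax(\T^+_X)$ is the $\rC^*$-algebra, generated by a completely isometric copy of $\T^+_X$, to which every completely contractive homomorphism $\T^+_X\to B(\fH)$ extends as a $*$-homomorphism.

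A \emph{covariant pair} $(\rho,T)$ on $\fH$ consists of a representation $\rho:\fA\to B(\fH)$ and a contraction $T:X\otimes_\rho\fH\to\fH$ such that $T\rho^X(a)=\rho(a)T$ for $a\in\fA$. By a theorem of Muhly and Solel \cite[Lemma 3.5 and Theorem 3.10]{MS}, the formulas
\[
\pi_{\rho,T}(a)=\rho(a),\qquad \pi_{\rho,T}(t(x))=TL_x
\]
define a completely contractive homomorphism on $\T^+_X$, and up to a zero summand every completely contractive homomorphism into $B(\fH)$ arises in this way. Thus the representations of $\Cmax(\T^+_X)$ are precisely the maps $\pi_{\rho,T}$.

We call $(\rho,T)$ \emph{approximable} if
\[
\|\pi_{\rho,T}(c)\|\leq\sup_\pi\|\pi(c)\|,\qquad c\in\Cmax(\T^+_X),
\]
where $\pi$ runs over the finite-dimensional representations. It is enough to check this when $c$ is a $*$-polynomial in elements of $\fA\cup t(X)$. Direct sums of approximable pairs are approximable, and $\Cmax(\T^+_X)$ is RFD exactly when all covariant pairs are approximable.

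Given $\rho$, put
\begin{equation}\label{Eq:Fock}
\fH_0=\fH,\quad\rho_0=\rho,\qquad\fH_{n+1}=X\otimes_{\rho_n}\fH_n,\quad\rho_{n+1}=\rho_n^X.
\end{equation}
Then $X\otimes\bigoplus_{n\geq0}\fH_n=\bigoplus_{n\geq1}\fH_n$. The \emph{Fock pair} of $\rho$ consists of $\bigoplus_{n\geq0}\rho_n$ and the inclusion of $\bigoplus_{n\geq1}\fH_n$ in $\bigoplus_{n\geq0}\fH_n$. The corresponding homomorphism on $\T^+_X$ is $s\mapsto s\otimes I$, acting on $\F_X\otimes_\rho\fH$. It is completely isometric when $\rho$ is faithful.

\subsection{Discrete representations and extensions}
The normal extension to $\fA^{**}$ of a representation of $\fA$ is denoted by the same letter. An operator that intertwines two representations also intertwines their normal extensions. By weak-$*$ continuity,
\begin{equation}\label{Eq:phi}
L_y^*\rho^X(b)L_x=\rho(\phi_{y,x}(b)),\qquad b\in\fA^{**},\ x,y\in X.
\end{equation}

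Let $\Sigma$ contain one member $\sigma:\fA\to B(\fH_\sigma)$ of each equivalence class of finite-dimensional irreducible representations. The projection $z$ is the sum of their central covers. We identify $\fM=z\fA^{**}$ with $\prod_{\sigma\in\Sigma}B(\fH_\sigma)$ through $m\mapsto(\sigma(m))_\sigma$. The unit of $\fM$ is $z$, and $\fA$ is RFD exactly when $a\mapsto za$ is isometric on $\fA$. A representation $\kappa$ is \emph{discrete} if it is a direct sum of finite-dimensional representations, or equivalently if $\kappa(z)=I$.

By an \emph{extension} of $\rho:\fA\to B(\fH)$ we mean a ucp map $\Theta:\fM\to B(\fH)$ with $\Theta(za)=\rho(a)$ for $a\in\fA$. The algebra $z\fA$ then lies in the multiplicative domain of $\Theta$. The set $\E(\rho)$ of extensions is compact in the pointwise weak operator topology. If $\fA$ is RFD, then it is non-empty by Arveson's theorem. Extensions can be induced along Hilbert modules in the following way.

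For a right Hilbert $\fA$-module $Z$, let $\fL_Z=\prod_{\sigma\in\Sigma}B(Z\otimes_\sigma\fH_\sigma)$. For $k\in\L(Z)$, $l=(l_\sigma)_\sigma\in\fL_Z$ and $\xi,\eta\in Z$, write
\[
\widehat k=(k\otimes I_{\fH_\sigma})_\sigma\in\fL_Z,\qquad l[\eta,\xi]=(L_\eta^*l_\sigma L_\xi)_\sigma\in\fM.
\]

\begin{lemma}\label{L:induce}
Let $\Theta\in\E(\rho)$. There is a unique ucp map $\Theta_Z:\fL_Z\to B(Z\otimes_\rho\fH)$ such that
\[
L_\eta^*\Theta_Z(l)L_\xi=\Theta(l[\eta,\xi]),\qquad l\in\fL_Z,\ \xi,\eta\in Z.
\]
It satisfies $\Theta_Z(\widehat k)=k\otimes I$ for $k\in\L(Z)$.
\end{lemma}
\begin{proof}
If $l\geq0$ and $\xi_1,\ldots,\xi_n\in Z$, then
\[
0\leq\big[\,l[\xi_i,\xi_j]\,\big]_{i,j}\leq\|l\|\big[z\langle\xi_i,\xi_j\rangle\big]_{i,j}
\]
in $\bM_n(\fM)$. Applying $\Theta$, we find for $h_1,\ldots,h_n\in\fH$ that
\[
0\leq\sum_{i,j}\langle\Theta(l[\xi_i,\xi_j])h_j,h_i\rangle\leq\|l\|\,\Big\|\sum_j\xi_j\otimes h_j\Big\|^2.
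\]
Hence the stated formula determines a positive operator $\Theta_Z(l)$, and by linearity it determines an operator for every $l$. If $[l_{ij}]$ is a positive matrix over $\fL_Z$ and $\xi_{i,r}\in Z$, then the matrix with entry $l_{ij}[\xi_{i,r},\xi_{j,s}]$ in position $((i,r),(j,s))$ is positive. Applying $\Theta$ to it shows that $\Theta_Z$ is completely positive. Finally, $\widehat k[\eta,\xi]=z\langle\eta,k\xi\rangle$. This gives the last assertion, and in particular $\Theta_Z$ is unital.
\end{proof}

Taking $Z=X$, we define a completely positive contraction $\Theta^X:\fM\to B(X\otimes_\rho\fH)$ by $\Theta^X(m)=\Theta_X((\sigma^X(m))_\sigma)$. By \eqref{Eq:phi}, it is characterized by
\begin{equation}\label{Eq:ThetaX}
L_y^*\Theta^X(m)L_x=\Theta(\Phi_{y,x}(m)),\qquad m\in\fM,\ x,y\in X.
\end{equation}
It need not be unital, since $\sigma^X$ need not be discrete. However, each $\widehat k$ lies in the multiplicative domain of $\Theta_X$, so $\Theta^X(za)=\rho^X(a)\Theta^X(z)$ for $a\in\fA$. Consequently, $\Theta^X\in\E(\rho^X)$ as soon as $\Theta^X(z)=I$.

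\section{Finite-dimensional approximation of covariant pairs}\label{S:approx}

Let $(\rho,T)$ be a covariant pair. We say that $\Theta\in\E(\rho)$ is a \emph{compatible extension} for $(\rho,T)$ if
\[
T\Theta^X(m)=\Theta(m)T,\qquad m\in\fM.
\]
The aim of this section is to relate this equation to approximability. We begin with discrete representations. They are handled by compression, as in \cite[Theorem 4.1]{Pes} and \cite[Theorem 4.6]{CR}.

\begin{lemma}\label{L:discrete}
If $(\kappa,S)$ is a covariant pair and $\kappa$ is discrete, then $(\kappa,S)$ is approximable.
\end{lemma}
\begin{proof}
The finite-dimensional reducing subspaces $\fF$ for $\kappa$ form a directed set, and the projections $P_\fF$ increase to the identity. For each $\fF$, the pair $(\kappa|_\fF,P_\fF S|_{X\otimes\fF})$ is covariant. Let $\pi_\fF$ be the associated representation, extended by zero on $\fF^\perp$. For $c\in\fA\cup t(X)$ we have $\pi_\fF(c)=P_\fF\pi_{\kappa,S}(c)P_\fF$, and this bounded net converges $*$-strongly to $\pi_{\kappa,S}(c)$. Hence $\pi_\fF(c)$ converges strongly to $\pi_{\kappa,S}(c)$ for every $*$-polynomial $c$, and $\|\pi_{\kappa,S}(c)\|\leq\sup_\fF\|\pi_\fF(c)\|$.
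\end{proof}

Next, we show that a ucp map on a von Neumann algebra can be approximated by normal ones while keeping a commutation relation exact in the dilations. The proof combines Day's convexity argument \cite{Day} with an approximate form of Arveson's commutant lifting construction \cite[Theorem 1.3.1]{Arv}.

\begin{lemma}\label{L:commutant}
Let $\fL$ be a von Neumann algebra and let $\fN\subset\fL$ be a von Neumann subalgebra containing the unit. Let $\Lambda:\fL\to B(\fH)$ be a ucp map, and let $C\in B(\fH)$ be a self-adjoint contraction commuting with $\Lambda(\fN)$. Then there are nets of normal unital representations $\beta_\lambda:\fL\to B(\fK_\lambda)$, isometries $V_\lambda:\fH\to\fK_\lambda$ and self-adjoint contractions $C_\lambda\in\beta_\lambda(\fN)'$ such that
\begin{enumerate}
\item[\rm(a)] $V_\lambda^*\beta_\lambda(l)V_\lambda\to\Lambda(l)$ in the weak operator topology for every $l\in\fL$,
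\item[\rm(b)] $\|C_\lambda V_\lambda h-V_\lambda Ch\|\to0$ for every $h\in\fH$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first recall why $\Lambda$ is a pointwise weak operator limit of normal ucp maps. Let $\fF\subset\fH$ have finite dimension $n$. The compression of $\Lambda$ to $\fF$ corresponds to a positive functional on $\bM_n(\fL)$ \cite[Theorem 6.1]{Pau}, and this functional is a weak-$*$ limit of normal positive ones. So the compression is a pointwise limit of normal completely positive maps $\Lambda_i:\fL\to B(\fF)$. Since $\Lambda_i(1)\to I_\fF$, we may make them unital by conjugating with $\Lambda_i(1)^{-1/2}$. It remains to take the direct sum with a normal state times $I_{\fF^\perp}$, and to let $\fF$ grow.

The unitary $U=C+i(I-C^2)^{1/2}$ commutes with $\Lambda(\fN)$. Fix vectors $h_1,\ldots,h_n\in\fH$, a number $\eps>0$, and a convex neighbourhood $\U$ of $\Lambda$ in the pointwise weak operator topology. To a ucp map $\Lambda':\fL\to B(\fH)$ associate the self-adjoint functional
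\[
g_{\Lambda'}([m_{ij}])=\sum_{i,j}\langle\Lambda'(m_{ij})Uh_j,Uh_i\rangle-\sum_{i,j}\langle\Lambda'(m_{ij})h_j,h_i\rangle
\]
on $\bM_n(\fN)$. We have $g_\Lambda=0$. Therefore, as $\Lambda'$ runs over the normal ucp maps in $\U$, the functionals $g_{\Lambda'}$ form a convex subset of the predual of $\bM_n(\fN)$ whose weak closure contains $0$. Its norm closure then contains $0$ as well. Choose a normal ucp map $\Lambda'\in\U$ with $\|g_{\Lambda'}\|<\eps^2$, and write $\Lambda'=V^*\beta(\cdot)V$ with $\beta:\fL\to B(\fK)$ a normal unital representation and $V$ an isometry.

Put $u=(Vh_j)_j$ and $v=(VUh_j)_j$ in $\fK^{(n)}$. Let $\tau$ be the GNS representation of the positive part of $g_{\Lambda'}$, with cyclic vector $\zeta$. Then $\|\zeta\|<\eps$, and for $m\in\bM_n(\fN)$ we have
\[
\|\beta^{(n)}(m)v\|^2=\|\beta^{(n)}(m)u\|^2+g_{\Lambda'}(m^*m)\leq\|\beta^{(n)}(m)u\|^2+\|\tau(m)\zeta\|^2.
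\]
Thus $\beta^{(n)}(m)u\oplus\tau(m)\zeta\mapsto\beta^{(n)}(m)v$ defines a contraction on a reducing subspace. Extending it by zero, we obtain a contraction $W$ that intertwines the representations $\beta^{(n)}\oplus\tau$ and $\beta^{(n)}$ of $\bM_n(\fN)$ and satisfies $W(u\oplus\zeta)=v$. The restriction of $W$ to the first summand commutes with $\bM_n(\beta(\fN))$, so it equals $R\oplus\cdots\oplus R$ for a contraction $R\in\beta(\fN)'$. Moreover,
\[
\|RVh_j-VUh_j\|\leq\|W(0\oplus\zeta)\|<\eps,\qquad1\leq j\leq n.
\]

Letting the vectors, $\eps$ and $\U$ vary, we obtain nets $\beta_\lambda,V_\lambda,R_\lambda$ such that (a) holds and $R_\lambda V_\lambda-V_\lambda U\to0$ strongly. For $h\in\fH$,
\[
\|R_\lambda^*V_\lambda Uh-V_\lambda h\|^2\leq2\|h\|^2-2\operatorname{Re}\langle V_\lambda Uh,R_\lambda V_\lambda h\rangle\to0.
\]
Hence $R_\lambda^*V_\lambda-V_\lambda U^*\to0$ strongly too, and (b) holds with $C_\lambda=(R_\lambda+R_\lambda^*)/2$.
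\end{proof}

We come to the result on which the rest of the paper rests.

\begin{theorem}\label{T:approx}
Let $(\rho,T)$ be a covariant pair on $\fH\neq\{0\}$. If it has a compatible extension, then it is approximable. The converse holds if $\fA$ acts on $X$ by compact operators.
\end{theorem}
\begin{proof}
Let $\Theta$ be a compatible extension. Consider the correspondence $Z=X\oplus\fA$. We identify $Z\otimes_\rho\fH$ with $(X\otimes_\rho\fH)\oplus\fH$, and similarly for other representations. Let $\Lambda=\Theta_Z$ be given by Lemma \ref{L:induce}, and define a normal $*$-homomorphism
\[
\gamma:\fM\to\fL_Z,\qquad\gamma(m)=(\sigma^X(m)\oplus\sigma(m))_\sigma.
\]
For $\xi=(x,a)$ and $\eta=(y,b)$ in $Z$ we have $\gamma(m)[\eta,\xi]=\Phi_{y,x}(m)+b^*ma$. It follows that $\Lambda(\gamma(m))=\Theta^X(m)\oplus\Theta(m)$. By the compatibility equation and its adjoint, the self-adjoint contraction
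\[
C=\begin{bmatrix}0&T^*\\T&0\end{bmatrix}
\]
commutes with $\Lambda(\fN)$, where $\fN=\gamma(\fM)+\bC1$. Since $\Theta^X(z)T^*=T^*$, we also have
\begin{equation}\label{Eq:support}
\Lambda(\gamma(z))C=C.
\end{equation}

Let $\beta_\lambda,V_\lambda,C_\lambda$ be provided by Lemma \ref{L:commutant}. A normal unital representation of $\fL_Z$ is a direct sum of copies of the coordinate representations. We may therefore assume that there is a discrete representation $\kappa_\lambda:\fA\to B(\fH_\lambda)$ such that
\[
\fK_\lambda=Z\otimes_{\kappa_\lambda}\fH_\lambda\quad\text{and}\quad\beta_\lambda(\widehat k)=k\otimes I,\qquad k\in\L(Z).
\]

For a bounded net of operators $B_\lambda\in B(\fK_\lambda)$ and for $B\in B(Z\otimes_\rho\fH)$, write $B_\lambda\rightsquigarrow B$ if $B_\lambda V_\lambda-V_\lambda B\to0$ strongly. This relation respects linear combinations and products, and it implies $\|B\|\leq\sup_\lambda\|B_\lambda\|$. For $k\in\L(Z)$ we have $\Lambda(\widehat k)=k\otimes I$ and $\Lambda(\widehat k^*\widehat k)=k^*k\otimes I$. Expanding $\|\beta_\lambda(\widehat k)V_\lambda h-V_\lambda(k\otimes I)h\|^2$ and using property (a), we get
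\begin{equation}\label{Eq:k}
\beta_\lambda(\widehat k)\rightsquigarrow k\otimes I,\qquad k\in\L(Z).
\end{equation}
Next, put $D_\lambda=\beta_\lambda(\gamma(z))C_\lambda$, which is a self-adjoint contraction. By (a) and \eqref{Eq:support},
\[
\|(I-\beta_\lambda(\gamma(z)))V_\lambda Ch\|^2\to\langle(I-\Lambda(\gamma(z)))Ch,Ch\rangle=0
\]
for every $h\in Z\otimes_\rho\fH$. Together with (b), this gives $D_\lambda\rightsquigarrow C$.

If $a\in\fA$ is viewed as an operator on $Z$, then $\widehat a\gamma(z)=\gamma(z)\widehat a=\gamma(za)\in\fN$. Hence $D_\lambda$ commutes with $\beta_\lambda(\widehat a)=\kappa_\lambda^X(a)\oplus\kappa_\lambda(a)$. Its lower left corner $S_\lambda:X\otimes_{\kappa_\lambda}\fH_\lambda\to\fH_\lambda$ thus yields a covariant pair $(\kappa_\lambda,S_\lambda)$.

Define $e,k_x\in\L(Z)$ by $e(y,a)=(0,a)$ and $k_x(y,a)=(xa,0)$. Then
\[
0\oplus\kappa_\lambda(a)=\beta_\lambda(\widehat{ea}),\qquad
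0\oplus S_\lambda L_x=\beta_\lambda(\widehat e)D_\lambda\beta_\lambda(\widehat{k_x}),
\]
\[
0\oplus(S_\lambda L_x)^*=\beta_\lambda(\widehat{k_x^*})D_\lambda\beta_\lambda(\widehat e),
\]
and the analogous formulas hold for $\rho$, $T$ and $C$. From \eqref{Eq:k} and $D_\lambda\rightsquigarrow C$ we conclude that
\[
0\oplus\pi_{\kappa_\lambda,S_\lambda}(c)\rightsquigarrow0\oplus\pi_{\rho,T}(c)
\]
for every $*$-polynomial $c$. Therefore $\|\pi_{\rho,T}(c)\|\leq\sup_\lambda\|\pi_{\kappa_\lambda,S_\lambda}(c)\|$, and $(\rho,T)$ is approximable by Lemma \ref{L:discrete}.

Conversely, assume that $(\rho,T)$ is approximable and that $\fA$ acts by compact operators. Let $(\kappa,S)$ be the direct sum of all covariant pairs on the spaces $\bC^n$, and let $\fK$ be its Hilbert space. Then $\pi_{\rho,T}$ factors through $\pi_{\kappa,S}$. By Arveson's theorem there is a ucp map $\Psi:B(\fK)\to B(\fH)$ with $\Psi\circ\pi_{\kappa,S}=\pi_{\rho,T}$, and the range of $\pi_{\kappa,S}$ lies in its multiplicative domain. As $\kappa$ is discrete, $\Theta=\Psi\circ\kappa|_\fM$ belongs to $\E(\rho)$. For $x,x',y\in X$ and $m\in\fM$, Equations \eqref{Eq:ThetaX} and \eqref{Eq:phi} give
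\[
TL_yL_{x'}^*\Theta^X(m)L_x=\Psi(SL_y)\Psi(\kappa(\Phi_{x',x}(m)))=\Psi(SL_yL_{x'}^*\kappa^X(m)L_x).
\]
By linearity and continuity,
\[
T(k\otimes I)\Theta^X(m)L_x=\Psi(S(k\otimes I)\kappa^X(m)L_x),\qquad k\in\K(X).
\]
Take $k$ to be the left action of $a\in\fA$. Using covariance of both pairs, we obtain
\[
\rho(a)T\Theta^X(m)L_x=\Psi(\kappa(a)\kappa(m)SL_x)=\rho(a)\Theta(m)TL_x.
\]
Since $\rho$ is non-degenerate, $\Theta$ is compatible.
\end{proof}

\section{Residual finite-dimensionality of the tensor algebra}\label{S:tensor}

We now determine when $\T^+_X$ is RFD. Let $w=(x_1,\ldots,x_n)$ be a word, and recall the elements $p(w)$ and $q(w)$ from \eqref{Eq:pq}. If $t(w)=t(x_n)\cdots t(x_1)$, then $t(w)^*t(w)=p(w)$ in $\L(\F_X)$. The maps $\phi_{x,x}$ are positive and $\Phi_{x,x}(m)\leq\phi_{x,x}(m)$ for $m\geq0$, so $0\leq q(w)\leq zp(w)$. We put
\[
\Delta(w)=zp(w)-q(w)\in\fM.
\]
For $a\in\fA$, let $wa=(x_1a,x_2,\ldots,x_n)$. Then $p(wa)=a^*p(w)a$, and likewise for $q$ and $\Delta$. When $X=0$, condition (iii) below is a form of the description of RFD $\rC^*$-algebras by their states given in \cite{EL}.

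\begin{theorem}\label{T:tensor}
Let $X$ be a $\rC^*$-correspondence over $\fA$. The following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] The algebra $\T^+_X$ is RFD.
\item[\rm(ii)] For every positive $a\in\fA$ and all words $w_1,\ldots,w_r$, we have
\[
\Big\|a+\sum_{j=1}^rp(w_j)\Big\|=\Big\|za+\sum_{j=1}^rq(w_j)\Big\|.
\]
\item[\rm(iii)] For every state $\omega$ on $\fA$, there is a state $\psi$ on $\fM$ such that $\psi(za)=\omega(a)$ for $a\in\fA$ and $\psi(\Delta(w))=0$ for every word $w$.
\item[\rm(iv)] The Fock pair of every representation of $\fA$ is approximable.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $(\kappa,S)$ be a covariant pair on a finite-dimensional space. For $x\in X$ and positive $m\in\fM$, we have
\[
(SL_x)^*\kappa(m)SL_x=L_x^*\kappa^X(m^{1/2})S^*S\kappa^X(m^{1/2})L_x\leq L_x^*\kappa^X(m)L_x=\kappa(\Phi_{x,x}(m)).
\]
Starting from $\kappa(z)=I$ and iterating, we find
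\[
\pi_{\kappa,S}(t(w))^*\pi_{\kappa,S}(t(w))\leq\kappa(q(w))
\]
for every word $w$. Consider the column over $\T^+_X$ with entries $a^{1/2},t(w_1),\ldots,t(w_r)$. The square of its norm is the left side of the equality in (ii). The square of the norm of its image under $\pi_{\kappa,S}$ is at most the right side. So (i) yields one inequality, and the other follows from $q(w_j)\leq zp(w_j)$.

(ii)$\Rightarrow$(iii). Fix words $w_1,\ldots,w_r$ and put $p=\sum_jp(w_j)$ and $\Delta=\sum_j\Delta(w_j)$. By compactness of the state space of $\fM$, it suffices to find a state $\psi$ that induces $\omega$ and vanishes at $\Delta$. After rescaling the first letter of each word, we may assume that $\|p\|\leq1$. In particular $0\leq\Delta\leq z$.

Let $Q$ be the set of functionals $a\mapsto\psi(za)$ on $\fA$, where $\psi$ is a positive functional on $\fM$ with $\|\psi\|\leq1$ and $\psi(\Delta)=0$. This is a weak-$*$ compact convex set containing $0$, and we must show that $\omega\in Q$. Every self-adjoint $b\in\fA$ satisfies $\omega(b)\leq\|b_+\|$. By the Hahn--Banach theorem, it is therefore enough to show that some member of $Q$ takes the value $\|b_+\|$ at $b$.

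We may assume that $b_+\neq0$. Put $e=b_+/\|b_+\|$, and apply (ii) to the positive element $a=e^2-epe$ and the words $w_1e,\ldots,w_re$. This gives
\[
\|e(z-\Delta)e\|=\|e^2\|=1.
\]
Choose a state $\psi$ on $\fM$ with $\psi(e(z-\Delta)e)=1$. Then $\psi(ze^2)=1$ and $\psi(e\Delta e)=0$. The first equality shows that the cyclic vector in the GNS representation of $\psi$ is fixed by $ze$. Hence $\psi(\Delta)=\psi(e\Delta e)=0$ and $\psi(zb)=\psi(zbe)=\|b_+\|\psi(ze^2)=\|b_+\|$, as required.

(iii)$\Rightarrow$(iv). By taking direct sums, it suffices to treat the GNS representation $\rho:\fA\to B(\fH)$ of a state $\omega$, with cyclic vector $\xi_\omega$. Let $\psi$ be as in (iii), with GNS representation $\beta$ and cyclic vector $\xi_\psi$. The formula $V\rho(a)\xi_\omega=\beta(za)\xi_\psi$ defines an isometry, and $\Theta_0=V^*\beta(\cdot)V$ belongs to $\E(\rho)$. For every word $w$ and every $a\in\fA$,
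\[
\langle\Theta_0(\Delta(w))\rho(a)\xi_\omega,\rho(a)\xi_\omega\rangle=\psi(\Delta(wa))=0,
\]
so that $\Theta_0(\Delta(w))=0$.

With the notation of \eqref{Eq:Fock}, we claim that $\Theta_n=\Theta_{n-1}^X$ recursively defines elements $\Theta_n\in\E(\rho_n)$. Suppose that this is so up to $n-1$. We only have to check that $\Theta_n(z)=I$. For $w=(x_1,\ldots,x_n)$, put $L_w=L_{x_n}\cdots L_{x_1}:\fH_0\to\fH_n$. Repeated use of \eqref{Eq:ThetaX} gives
\[
L_w^*\Theta_n(z)L_w=\Theta_0(q(w))=\rho(p(w))=L_w^*L_w.
\]
The positive operator $I-\Theta_n(z)$ thus vanishes on the range of every $L_w$. These ranges span a dense subspace of $\fH_n$, and the claim follows.

Now $\Theta=\bigoplus_{n\geq0}\Theta_n$ is an extension of $\bigoplus_{n\geq0}\rho_n$, and $\Theta^X=\bigoplus_{n\geq1}\Theta_n$. So $\Theta$ is compatible with the Fock pair, which is then approximable by Theorem \ref{T:approx}.

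(iv)$\Rightarrow$(i). The representation of $\Cmax(\T^+_X)$ given by the Fock pair of a faithful representation of $\fA$ is completely isometric on $\T^+_X$. By (iv), it factors through the direct sum of the finite-dimensional representations. That direct sum is therefore completely isometric on $\T^+_X$.
\end{proof}

In many cases of interest the elements $\Delta(w)$ all vanish.

\begin{corollary}\label{C:fibres}
Assume that $\sigma^X$ is discrete for every $\sigma\in\Sigma$. Then $\T^+_X$ is RFD if and only if $\fA$ is RFD. This applies if $X$ is finitely generated as a right Hilbert module, or if $X$ is the correspondence of a topological graph.
\end{corollary}
\begin{proof}
We have $\sigma^X(b)=\sigma^X(zb)$ for $b\in\fA^{**}$ and $\sigma\in\Sigma$. By \eqref{Eq:phi}, this gives $z\phi_{x,x}(b)=\Phi_{x,x}(zb)$. Hence $q(w)=zp(w)$ for every word $w$, and condition (ii) of Theorem \ref{T:tensor} says that $a\mapsto za$ is isometric.

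If $X$ is finitely generated, then $X\otimes_\sigma\fH_\sigma$ is finite-dimensional. For a topological graph with source and range maps $s$ and $r$, the representation $\sigma$ is evaluation at a vertex $v$, and $\sigma^X(a)$ is the diagonal operator on $\ell^2(s^{-1}(v))$ given by $a\circ r$.
\end{proof}

For correspondences arising from Markov kernels, the criterion has a probabilistic meaning. Let $Y$ be a compact metric space and let $y\mapsto\mu_y$ be a weak-$*$ continuous map from $Y$ to the probability measures on $Y$. Equip $\rC(Y\times Y)$ with the operations
\[
(a\cdot x\cdot b)(y',y)=a(y')x(y',y)b(y),\qquad
\langle x,x'\rangle(y)=\int\overline{x(y',y)}x'(y',y)\,d\mu_y(y').
\]
Its Hausdorff completion is a correspondence $X_\mu$ over $\rC(Y)$. Let $\mu_y^n$ be the law on $Y^n$ of the first $n$ steps of the Markov chain started at $y$. The total mass of its atoms is
\[
u_n(y)=\sum_{y_1,\ldots,y_n\in Y}\mu_y(\{y_1\})\mu_{y_1}(\{y_2\})\cdots\mu_{y_{n-1}}(\{y_n\}).
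\]

\begin{corollary}\label{C:Markov}
The algebra $\T^+_{X_\mu}$ is RFD if and only if the set $Y_n=\{y\in Y:u_n(y)>1-1/n\}$ is dense in $Y$ for every $n\geq1$.
\end{corollary}
\begin{proof}
Here $\fM=\ell^\infty(Y)$. If $\sigma$ is evaluation at $y$, then $\sigma^{X_\mu}$ is the multiplication representation on $L^2(\mu_y)$. An element $m\in\fM$ acts as multiplication by $m$ on the atoms of $\mu_y$, and as zero elsewhere. So for a word $w=(x_1,\ldots,x_n)$ with letters in $\rC(Y\times Y)$, we have
\[
p(w)(y)=\int|x_1(y_1,y)x_2(y_2,y_1)\cdots x_n(y_n,y_{n-1})|^2\,d\mu^n_y,
\]
while $q(w)(y)$ is the same integral taken against the atomic part of $\mu^n_y$. In particular,
\begin{equation}\label{Eq:Markov}
0\leq\Delta(w)\leq\|x_1\|_\infty^2\cdots\|x_n\|_\infty^2\,(1-u_n).
\end{equation}

Suppose that $\T^+_{X_\mu}$ is RFD. Apply Theorem \ref{T:tensor}(ii) to the word $(1,\ldots,1)$ of length $n$ and a positive function $a$ of norm one supported in a given non-empty open set. We get $\|a+u_n\|_\infty=2$, so this open set meets $Y_n$.

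Conversely, suppose that every $Y_n$ is dense. Any state $\omega$ on $\rC(Y)$ is then the weak-$*$ limit of finitely supported probability measures $\psi_n$ carried by $Y_n$. Let $\psi$ be a cluster point of $(\psi_n)$ in the state space of $\ell^\infty(Y)$. It extends $\omega$, and $\psi(1-u_n)=0$ for every $n$ because $(u_n)$ is decreasing. By \eqref{Eq:Markov} and the norm continuity of $\Delta(w)$ in the letters of $w$, condition (iii) of Theorem \ref{T:tensor} holds.
\end{proof}

This allows us to answer the question raised before \cite[Theorem 4.8]{CR}, and to see that words of every length are needed in Theorem \ref{T:tensor}.

\begin{example}\label{E:length}
Let $Y=[0,1]$ and let every $\mu_y$ be Lebesgue measure. Then $u_1=0$, so $\T^+_{X_\mu}$ is not RFD although its coefficient algebra is commutative.

Next, fix $n\geq1$. Let $\nu_\infty$ be Lebesgue measure on $[0,1]$, and let $(\nu_k)$ be finitely supported probability measures converging to it. Let $Y$ be the disjoint union of a point $y_0$, the space $(\bN\cup\{\infty\})\times\{1,\ldots,n\}$ and the interval $[0,1]$. Define a continuous kernel by
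\[
\mu_{y_0}=\delta_{(\infty,1)},\qquad\mu_{(k,j)}=\delta_{(k,j+1)}\ \ (j<n),\qquad\mu_{(k,n)}=\nu_k,
\]
and $\mu_s=\delta_s$ for $s\in[0,1]$. Then $u_n=1$ on the dense set obtained by deleting the points $(\infty,j)$. By \eqref{Eq:Markov} and continuity in the letters, $\Delta(w)$ vanishes on this set whenever $w$ has length at most $n$. Hence the equality in Theorem \ref{T:tensor}(ii) holds for all families of such words. However, $u_{n+1}(y_0)=0$ and $y_0$ is isolated, so $\T^+_{X_\mu}$ is not RFD.
\qed
\end{example}

\section{Residual finite-dimensionality of the maximal $\rC^*$-cover}\label{S:max}

Theorem \ref{T:tensor} involves only Fock pairs, whereas the maximal $\rC^*$-cover involves all covariant pairs. We will see that for regular correspondences a single map on $\fM$ accounts for all of them.

By a \emph{weak expectation} we mean a ucp map $E:\fM\to\fA^{**}$ with $E(za)=a$ for $a\in\fA$. We call it \emph{$X$-equivariant} if $E\circ\Phi_{y,x}=\phi_{y,x}\circ E$ for all $x,y\in X$. Recall that $\fA$ has the \emph{weak expectation property} (WEP) if for some, equivalently every, faithful representation $\fA\subset B(\fH)$ there is a ucp map $B(\fH)\to\fA^{**}$ fixing $\fA$ \cite{Lan},\cite[Section 3.6]{BO}. There is a conditional expectation of $B(\bigoplus_\sigma\fH_\sigma)$ onto $\fM$. Thus a weak expectation in our sense exists if and only if $\fA$ is RFD and has the WEP.

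Injectivity of the left action will be used only through the next observation.

\begin{lemma}\label{L:faithful}
Assume that $X$ is regular. If $\rho$ is faithful on $\fA^{**}$, then so is $\rho^X$.
\end{lemma}
\begin{proof}
Let $b\in\fA^{**}$ satisfy $\rho^X(b)=0$. By \eqref{Eq:phi}, $\phi_{y,x}(b)=0$ for all $x,y\in X$. Let $j:\fA\to\K(X)$ be the left action. Given $u,v\in X$, define $\Gamma:\fA\to\K(X)$ by $\Gamma(a)=\theta_{ua,v}$. Then $\theta_{u,y}j(a)\theta_{x,v}=\Gamma(\phi_{y,x}(a))$ for $a\in\fA$. Passing to biduals, we get
\[
\theta_{u,y}j^{**}(b)\theta_{x,v}=\Gamma^{**}(\phi_{y,x}(b))=0.
\]
Hence $\K(X)j^{**}(b)\K(X)=0$, and so $j^{**}(b)=0$. Since $j$ is isometric, $j^{**}$ is injective and $b=0$.
\end{proof}

We can now prove the main result of this section. To produce the weak expectation, we insert weights in a Fock pair. These force a compatible extension to commute with prescribed operators.

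\begin{theorem}\label{T:max}
Let $X$ be a $\rC^*$-correspondence over $\fA$, and consider these conditions.
\begin{enumerate}
\item[\rm(i)] There is an $X$-equivariant weak expectation.
\item[\rm(ii)] Every covariant pair has a compatible extension.
\item[\rm(iii)] The algebra $\Cmax(\T^+_X)$ is RFD.
\end{enumerate}
Then \emph{(i)} implies \emph{(ii)}, and \emph{(ii)} implies \emph{(iii)}. If $\fA$ acts by compact operators, then \emph{(ii)} and \emph{(iii)} are equivalent. If $X$ is regular, then all three conditions are equivalent, and they force $\fA$ to have the WEP.
\end{theorem}
\begin{proof}
Let $E$ be as in (i) and let $(\rho,T)$ be a covariant pair. Then $\Theta=\rho\circ E$ lies in $\E(\rho)$. By \eqref{Eq:ThetaX} and \eqref{Eq:phi},
\[
L_y^*\Theta^X(m)L_x=\rho(\phi_{y,x}(E(m)))=L_y^*\rho^X(E(m))L_x,
\]
so $\Theta^X=\rho^X\circ E$. Since $T$ intertwines $\rho^X$ and $\rho$ on $\fA^{**}$, the extension $\Theta$ is compatible. The assertions relating (ii) and (iii) follow from Theorem \ref{T:approx}.

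It remains to deduce (i) from (ii) when $X$ is regular. Let $\rho$ be the universal representation of $\fA$, and define $\rho_n$ and $\fH_n$ by \eqref{Eq:Fock}. By Lemma \ref{L:faithful}, each $\rho_n$ is an isomorphism of $\fA^{**}$ onto $\rho_n(\fA)''$. We claim that there are $\Theta_n\in\E(\rho_n)$, $n\geq3$, such that
\begin{equation}\label{Eq:chain}
\Theta_{n+1}=\Theta_n^X\quad\text{and}\quad\Theta_n(\fM)\subset\rho_n(\fA)''.
\end{equation}

For each $n\geq3$, let $F_n$ be a finite set of positive invertible contractions in $\rho_n(\fA)'$, with $F_n$ empty for large $n$. Positive invertible contractions span $\rho_n(\fA)'$. Moreover, by \eqref{Eq:ThetaX} the equations $\Theta_{n+1}=\Theta_n^X$ define a closed subset of the compact space $\prod_{n\geq3}\E(\rho_n)$. To prove the claim, it is thus enough to solve these equations with $\Theta_n(\fM)$ commuting with $F_n$ for every $n\geq3$.

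Choose an integer $k$ larger than the cardinality of every $F_n$, and positive invertible contractions $c_1,c_2$ that generate $\bM_k$. Define $b_n\in B(\fH_n\otimes\bC^k)$ for $n\geq1$ as follows. Put $b_1=I\otimes c_1$ and $b_2=I\otimes c_2$. For $n\geq3$, let $b_n$ be a diagonal $k\times k$ matrix whose diagonal lists the members of $F_n$, followed by copies of $I$. Each $b_n$ is a positive invertible contraction commuting with $\rho_n(\fA)\otimes I_k$. Hence the representation $\bigoplus_{n\geq0}\rho_n\otimes I_k$ and the operator
\[
T:\bigoplus_{n\geq1}\fH_n\otimes\bC^k\to\bigoplus_{n\geq0}\fH_n\otimes\bC^k,\qquad
T(h_1,h_2,\ldots)=(0,b_1h_1,b_2h_2,\ldots)
\]
form a covariant pair.

Let $\Omega$ be a compatible extension, and let $\Omega_n\in\E(\rho_n\otimes I_k)$ be its compression to $\fH_n\otimes\bC^k$. By \eqref{Eq:ThetaX}, the compression of $\Omega^X$ to $\fH_n\otimes\bC^k$ is $\Omega_{n-1}^X$. The diagonal entries of the compatibility equation and of its adjoint read
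\[
b_n\Omega_{n-1}^X(m)=\Omega_n(m)b_n,\qquad\Omega_{n-1}^X(m)b_n=b_n\Omega_n(m)
\]
for $n\geq1$ and $m\in\fM$. Consequently
\[
b_n^2\Omega_n(m)=b_n\Omega_{n-1}^X(m)b_n=\Omega_n(m)b_n^2.
\]
So $b_n$ commutes with $\Omega_n(\fM)$, and since $b_n$ is invertible we get $\Omega_n=\Omega_{n-1}^X$.

If $c\in\bM_k$ and $I\otimes c$ commutes with $\Omega_n(\fM)$, then \eqref{Eq:ThetaX} shows that $I\otimes c$ commutes with $\Omega_n^X(\fM)=\Omega_{n+1}(\fM)$. Therefore $\Omega_n(\fM)$ commutes with both $I\otimes c_1$ and $I\otimes c_2$ once $n\geq2$. For such $n$ we can write $\Omega_n=\Theta_n\otimes I_k$ with $\Theta_n\in\E(\rho_n)$, and then $\Theta_{n+1}=\Theta_n^X$. For $n\geq3$, commutation with $b_n$ means that $\Theta_n(\fM)$ commutes with $F_n$. This proves the claim.

Take $\Theta_n$ as in \eqref{Eq:chain}. Then $E_n=\rho_n^{-1}\circ\Theta_n$ is a weak expectation, and
\[
\rho_n(E_n(\Phi_{y,x}(m)))=L_y^*\Theta_{n+1}(m)L_x=L_y^*\rho_n^X(E_{n+1}(m))L_x=\rho_n(\phi_{y,x}(E_{n+1}(m))).
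\]
Thus $E_n\circ\Phi_{y,x}=\phi_{y,x}\circ E_{n+1}$. The averages $A_N=\frac1N\sum_{n=3}^{N+2}E_n$ are weak expectations satisfying
\[
\|A_N\circ\Phi_{y,x}-\phi_{y,x}\circ A_N\|\leq2\|x\|\|y\|/N.
\]
Since $\phi_{y,x}$ is weak-$*$ continuous, any pointwise weak-$*$ cluster point of $(A_N)$ is an $X$-equivariant weak expectation.
\end{proof}

Neither half of the regularity assumption can be omitted from the last assertion.

\begin{example}\label{E:regular}
Let $\fA$ be RFD without the WEP. For instance, $\rC^*(\bF_2)$ is RFD by \cite{Choi} and fails the WEP by \cite{Kir} and \cite{JNVWY}. Condition (i) then fails for every $X$. If $X=0$, the left action is by compact operators and $\Cmax(\T^+_X)=\fA$ is RFD.

For an injective left action, take a faithful discrete representation $\tau:\fA\to B(\fK)$. Let $X$ be the exterior tensor product $\fK\otimes\fA$, with left action $\tau\otimes1$. Let $(\rho,T)$ be a covariant pair on $\fH$. Then $\rho^X=\tau\otimes I$ is discrete, so $T=\rho(z)T$. By \eqref{Eq:ThetaX}, every $\Theta\in\E(\rho)$ satisfies $\Theta^X(m)=\tau(m)\otimes I$. Choose $\Theta$ to be the direct sum of $\rho|_\fM$, acting on $\rho(z)\fH$, and an arbitrary extension of the complementary subrepresentation. Then $\Theta(m)T=\rho(m)T=T\Theta^X(m)$. Thus (ii) holds and $\Cmax(\T^+_X)$ is RFD.
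\qed
\end{example}

We next identify the coefficient algebras over which the choice of the correspondence is irrelevant.

\begin{corollary}\label{C:coeff}
For a $\rC^*$-algebra $\fA$, the following statements are equivalent.
\begin{enumerate}
\item[\rm(i)] Every representation of $\fA$ is discrete.
\item[\rm(ii)] The algebra $\Cmax(\T^+_X)$ is RFD for every correspondence $X$ over $\fA$.
\item[\rm(iii)] The algebra $\T^+_X$ is RFD for every correspondence $X$ over $\fA$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{L:discrete} shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, then $z\neq1$, so there is a representation $\tau$ on a space $\fK\neq\{0\}$ with $\tau(z)=0$. Let $X=\fK\otimes\fA$ with left action $\tau\otimes1$. For a non-zero element $x=h\otimes a$ we have $\phi_{x,x}(b)=\langle\tau(b)h,h\rangle a^*a$ for $b\in\fA^{**}$. The word $w=(x)$ thus has $q(w)=0$ and $p(w)\neq0$. By Theorem \ref{T:tensor}, $\T^+_X$ is not RFD.
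\end{proof}

Condition (i) holds for finite-dimensional $\rC^*$-algebras and for $c_0(V)$ with $V$ any set. Both parts of \cite[Theorem 1.2]{CR} are therefore special cases.

\subsection{Examples from dynamics}
Let $\alpha_1,\ldots,\alpha_d$ be automorphisms of $\fA$, and let $G$ be the group that they generate, regarded as a discrete group. The action of $G$ extends to $\fA^{**}$ and fixes $z$, so $G$ also acts on $\fM$. Let $X_\alpha$ be the Hilbert module $\fA^d$ with left action $a\cdot(x_i)_i=(\alpha_i(a)x_i)_i$. This correspondence is regular, because $\K(X_\alpha)=\bM_d(\fA)$. Since $\sigma^{X_\alpha}=\bigoplus_i\sigma\circ\alpha_i$, Corollary \ref{C:fibres} shows that $\T^+_{X_\alpha}$ is RFD whenever $\fA$ is.

\begin{corollary}\label{C:aut}
The algebra $\Cmax(\T^+_{X_\alpha})$ is RFD if and only if there is a $G$-equivariant weak expectation. If $G$ is amenable, then this happens if and only if $\fA$ is RFD and has the WEP.
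\end{corollary}
\begin{proof}
We have $\phi_{y,x}(b)=\sum_iy_i^*\alpha_i(b)x_i$. A weak expectation $E$ is an $\fA$-bimodule map, so
\[
E(\Phi_{y,x}(m))-\phi_{y,x}(E(m))=\sum_{i=1}^dy_i^*\big(E(\alpha_i(m))-\alpha_i(E(m))\big)x_i.
\]
Thus $E$ is $X_\alpha$-equivariant exactly when it is $G$-equivariant, and Theorem \ref{T:max} gives the first statement. The weak expectations form a convex set that is compact in the pointwise weak-$*$ topology. The group $G$ acts on it by the affine homeomorphisms $g\cdot E=g\circ E\circ g^{-1}$. If $G$ is amenable, there is a fixed point as soon as this set is non-empty.
\end{proof}

The second statement covers every semicrossed product by a single automorphism. For the identity automorphism, the maximal $\rC^*$-cover is the maximal tensor product of $\fA$ with the universal unital $\rC^*$-algebra of a contraction. That special case is close to the tensor product results of \cite{Kir} and \cite{CS}, and we do not claim it as new.

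We finish with the case $\fA=\rC(Y)$, where $Y$ is a compact Hausdorff space and $\fM=\ell^\infty(Y)$. The group $G$ acts on $Y$ so that $(gf)(y)=f(g^{-1}y)$. This action is \emph{amenable} if there is a net of continuous maps $y\mapsto\nu_k^y$ from $Y$ to the probability measures on $G$ such that
\[
\lim_k\sup_{y\in Y}\|g\nu_k^y-\nu_k^{gy}\|_1=0,\qquad g\in G.
\]
We need the following known fact: if $G$ is exact and there is an equivariant ucp map $\ell^\infty(G)\to\rC(Y)^{**}$, then the action on $Y$ is amenable. This is \cite[Proposition 2.7]{BEW} combined with \cite[Th\'eor\`eme 4.9 and Remarque 4.10]{AD}. Equivariant weak expectations and their relation to amenability are studied in \cite{BEW} in connection with crossed products.

\begin{theorem}\label{T:dyn}
Let $\fA=\rC(Y)$.
\begin{enumerate}
\item[\rm(1)] If the action of $G$ on $Y$ is amenable, then $\Cmax(\T^+_{X_\alpha})$ is RFD.
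\item[\rm(2)] Assume that the action is free and that $\Cmax(\T^+_{X_\alpha})$ is RFD. If $G$ is exact, then the action is amenable. If $Y$ carries an invariant Radon probability measure, then $G$ is amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Commutative $\rC^*$-algebras are RFD and have the WEP, so there is a weak expectation $E$. Put $f_{k,g}(y)=\nu_k^y(\{g\})$. These functions are continuous and non-negative, and $\sum_gf_{k,g}=1$ uniformly by Dini's theorem. Since $\rC(Y)^{**}$ is commutative, the formula
\[
E_k(m)=\sum_{g\in G}f_{k,g}\,(g\cdot E)(m)
\]
defines a weak expectation. For $h\in G$ we have $h\cdot E_k=\sum_g(hf_{k,g})\,(hg\cdot E)$, whence
\[
\|h\cdot E_k-E_k\|\leq\Big\|\sum_{g\in G}|hf_{k,g}-f_{k,hg}|\Big\|_\infty=\sup_{y\in Y}\|h\nu_k^{h^{-1}y}-\nu_k^y\|_1\to0.
\]
Any cluster point of $(E_k)$ is thus $G$-equivariant, and Corollary \ref{C:aut} applies.

(2) By Corollary \ref{C:aut}, there is an equivariant ucp map $E:\ell^\infty(Y)\to\rC(Y)^{**}$. Choose one point in each orbit. As the action is free, we obtain a map $c:Y\to G$ with $c(gy)=gc(y)$. Then $f\mapsto E(f\circ c)$ is an equivariant ucp map $\ell^\infty(G)\to\rC(Y)^{**}$. If $G$ is exact, the fact quoted above shows that the action is amenable. An invariant probability measure defines an invariant normal state on $\rC(Y)^{**}$, and composing our map with it gives an invariant mean on $G$.
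\end{proof}

Our last example shows that both possibilities occur for a pair of homeomorphisms generating the same group.

\begin{example}
Let $Y=\mathrm{SU}(2)$, and let $\alpha_1,\alpha_2$ be given by left translation by two elements that generate a free group of rank two. The action is free and preserves Haar measure. Hence $\T^+_{X_\alpha}$ is RFD, while $\Cmax(\T^+_{X_\alpha})$ is not by Theorem \ref{T:dyn}(2). In contrast, let $Y$ be the Gromov boundary of $\bF_2$, and let $\alpha_1,\alpha_2$ come from the two free generators. This action is amenable \cite[Chapter 5]{BO}, so $\Cmax(\T^+_{X_\alpha})$ is RFD by Theorem \ref{T:dyn}(1).
\qed
\end{example}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987), 297--315.

\bibitem{Arv} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

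\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics, vol. 88, American Mathematical Society, 2008.

\bibitem{BEW} A. Buss, S. Echterhoff and R. Willett, \emph{Injectivity, crossed products, and amenable group actions}, Contemp. Math. \textbf{749} (2020). Numbering as in arXiv:1904.06771.

\bibitem{Choi} M. D. Choi, \emph{The full $C^*$-algebra of the free group on two generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{CD} R. Clou\^atre and A. Dor-On, \emph{Finite-dimensional approximations and semigroup coactions for operator algebras}, arXiv:2101.09776.

\bibitem{CR} R. Clou\^atre and C. Ramsey, \emph{Residually finite-dimensional operator algebras}, arXiv:1806.00038.

\bibitem{CS} K. Courtney and D. Sherman, \emph{The universal $C^*$-algebra of a contraction}, arXiv:1811.04043.

\bibitem{DK} K. R. Davidson and E. G. Katsoulis, \emph{Operator algebras for multivariable dynamics}, Mem. Amer. Math. Soc. \textbf{209} (2011).

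\bibitem{Day} M. M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957), 509--544.

\bibitem{EL} R. Exel and T. A. Loring, \emph{Finite-dimensional representations of free product $C^*$-algebras}, Internat. J. Math. \textbf{3} (1992), 469--476.

\bibitem{Har} M. Hartz, \emph{Finite dimensional approximations in operator algebras}, arXiv:2211.15548.

\bibitem{HRT} A. Humeniuk, C. Ramsey and I. Thompson, \emph{Couniversality for $C^*$-algebras of residually finite-dimensional operator algebras}, arXiv:2507.11824.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{Kat} E. G. Katsoulis, \emph{Local maps and the representation theory of operator algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{Kir} E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

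\bibitem{Lan} C. Lance, \emph{On nuclear $C^*$-algebras}, J. Funct. Anal. \textbf{12} (1973), 157--176.

\bibitem{MS} P. S. Muhly and B. Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{Pau} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Studies in Advanced Mathematics, vol. 78, Cambridge University Press, 2002.

\bibitem{Pes} V. G. Pestov, \emph{Operator spaces and residually finite-dimensional $C^*$-algebras}, J. Funct. Anal. \textbf{123} (1994), 308--317.

\bibitem{Tho} I. Thompson, \emph{Maximal $C^*$-covers and residual finite-dimensionality}, arXiv:2107.14275.

\end{thebibliography}

\end{document}
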